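\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\li}{\operatorname{Li}}

\title[Multiplicative chaos from random multiplicative functions]{A short construction of multiplicative chaos\\ from random multiplicative functions}
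\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu, Kim and Kriechbaum proved that the normalised squared modulus of a twisted Steinhaus Euler product converges to a multiplicative chaos measure, in the subcritical and critical phases, however the prime cutoff and the distance to the critical line are sent to their limits. They also proved that the limit is mutually absolutely continuous with a Gaussian multiplicative chaos (GMC). We give a simpler proof of this theorem, under a slightly weaker condition on the twist. The coupling with Gaussians is explicit, because a Steinhaus variable is the exit point of a planar Brownian motion from a disc. Convergence of the Gaussian measures is deduced from Kahane's interpolation formula and the classical theory of a single $\star$-scale invariant field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

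The logarithm of a random Euler product near the critical line is a log-correlated field, and the product itself gives rise to a multiplicative chaos measure. Hu, Kim and Kriechbaum \cite{HKK} constructed this measure for a large class of twists and identified it with a GMC up to a continuous density. This article gives a short proof of their theorem. We define the model in Section~\ref{subsec:setup}, review earlier work in Section~\ref{subsec:background}, and state the result in Section~\ref{subsec:results}.

\subsection{Set-up}\label{subsec:setup}
The letter $p$ always denotes a prime. Let $(\alpha_p)_p$ be iid Steinhaus variables, that is, uniform on the unit circle, and let $\alpha:\N\to\C$ be their completely multiplicative extension. For $\theta>0$, a multiplicative function $g$ belongs to $\bP_\theta$ if\footnote{The modulus in the integral is not displayed in the definition in \cite{HKK}, but this is the form of the integrability condition that is used in \cite[Appendix~A]{HKK}.}
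\begin{equation}\label{eq:PNT}
\sum_{p\le x}g(p)=\theta\frac{x}{\log x}+\cE_g(x),\qquad \cE_g(x)=o\Big(\frac{x}{\log x}\Big),\qquad \int_2^\infty\frac{|\cE_g(x)|}{x^2}\,\d x<\infty .
\end{equation}
Given a multiplicative \emph{twist} $f$ with $|f|^2\in\bP_\theta$, we study
\[
D_N(\alpha f,s)\coloneqq\prod_{p\le N}\Big(1+\sum_{j\ge1}\frac{\alpha_p^jf(p^j)}{p^{js}}\Big)
\]
at $s=\frac12+\ep+ix$ with $\ep\ge0$. The phase is \emph{subcritical} if $\theta<1$ and \emph{critical} if $\theta=1$.

\subsection{Background and motivation}\label{subsec:background}

\subsubsection{Log-correlated fields and multiplicative chaos}
Consider a Gaussian field on $\R$ with covariance $2\theta\log|x-y|^{-1}$ plus a continuous function. Its GMC, said to have inverse temperature $\theta$, is the limit of the normalised exponentials of continuous approximations to the field. Kahane \cite{Kah} constructed it for $\theta<1$; see the survey \cite{RV}, and \cite{Sha,Ber} for independence of the approximation. At $\theta=1$ one must multiply by a constant times the standard deviation of the approximating field. Convergence in this normalisation was proved for $\star$-scale invariant fields by Duplantier, Rhodes, Sheffield and Vargas \cite{DRSVa,DRSVb}, and extended to other approximations and fields in \cite{JS,JSW}. For non-Gaussian Fourier series, absolute continuity with respect to GMC is studied in \cite{KK,BG}. See also \cite{Guo} on non-Gaussian holomorphic chaos at criticality.

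\subsubsection{Random multiplicative functions}
Critical chaos is behind Harper's theorem \cite{Har} that partial sums of $\alpha$ have better than squareroot cancellation. For $f\equiv1$ and $\ep=0$, Saksman and Webb \cite{SW} constructed the chaos of $D_N$ by coupling $\log D_N$ with a Gaussian field. Gorodetsky and Wong \cite{GW1,GW2,GW3} treated subcritical twists and the untwisted critical case, allowed shifts off the critical line, and used the resulting measures to find the limit laws of the partial sums. The theorem of \cite{HKK} covers both phases and all joint limits in $N$ and $\ep$.

\subsection{Discussion of main results}\label{subsec:results}
The hypothesis of \cite[Theorem~1]{HKK} is that, for some $\delta_1,\delta_2>0$,
\begin{equation}\label{eq:HKK}
\sum_{p}\bigg(\frac{|f(p)|^3}{p^{3/2}}\log^{2+\delta_1}p+\frac{|f(p^2)|^2}{p^2}\log^{1+\delta_2}p+\sum_{j\ge3}\frac{|f(p^j)|}{p^{j/2}}\bigg)<\infty .
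\end{equation}
For $n\ge0$, let the \emph{scale} $I_n$ be the set of primes in $(e^n,e^{n+1}]$. We will only need
\begin{equation}\label{eq:twist}
\sum_{n\ge0}\bigg(\sum_{p\in I_n}\frac{|f(p)|^4}{p^2}\bigg)^{1/4}+\sum_{n\ge0}\bigg(\sum_{p\in I_n}\frac{|f(p^2)|^2}{p^2}\bigg)^{1/2}+\sum_p\sum_{j\ge3}\frac{|f(p^j)|}{p^{j/2}}<\infty .
\end{equation}

\begin{maintheorem}\label{thm:main}
Let $\theta\in(0,1]$. Let $f$ be multiplicative with $|f|^2\in\bP_\theta$, and assume \eqref{eq:HKK} or, more generally, \eqref{eq:twist}. Put $V_{N,\ep}\coloneqq1$ if $\theta<1$ and $V_{N,\ep}\coloneqq\sum_{p\le N}|f(p)|^2p^{-1-2\ep}$ if $\theta=1$, and define
\[
\mu_{N,\ep}(\d x)\coloneqq\sqrt{V_{N,\ep}}\;\frac{|D_N(\alpha f,\frac12+\ep+ix)|^2}{\E|D_N(\alpha f,\frac12+\ep+ix)|^2}\,\d x .
\]
There is a nontrivial, non-atomic random measure $\mu_\infty$ on $\R$ such that, for every $h\in C_c(\R)$ and as $\min(N,1/\ep)\to\infty$:
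\begin{enumerate}[(i)]
\item if $\theta<1$, then $\mu_{N,\ep}(h)\to\mu_\infty(h)$ in $L^r$ for every $r\in[1,1/\theta)$;
\item if $\theta=1$, then $\mu_{N,\ep}(h)\to\mu_\infty(h)$ in probability.
\end{enumerate}
In both phases, $\mu_\infty$ can be coupled with a GMC measure $\nu$ of inverse temperature $\theta$ so that the two are almost surely mutually absolutely continuous. The density $R=\d\mu_\infty/\d\nu$ is continuous, nonnegative and $\nu$-almost everywhere positive, and its supremum over any compact interval has finite moments of all positive orders.
\end{maintheorem}

\begin{remark}
Condition \eqref{eq:HKK} implies \eqref{eq:twist}. Indeed, the $\ell^4$ norm is at most the $\ell^3$ norm, and H\"older's inequality gives
\[
\sum_{n\ge1}\bigg(\sum_{p\in I_n}\frac{|f(p)|^3}{p^{3/2}}\bigg)^{1/3}\le\bigg(\sum_{n\ge1}n^{-1-\delta_1/2}\bigg)^{2/3}\bigg(\sum_p\frac{|f(p)|^3}{p^{3/2}}\log^{2+\delta_1}p\bigg)^{1/3}.
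\]
The second series in \eqref{eq:twist} is bounded in the same way by Cauchy--Schwarz. It is remarked in \cite{HKK} that their proof works under \eqref{eq:twist} with the $\ell^3$ norm in place of the $\ell^4$ norm, so that extension is covered as well.
\end{remark}

\begin{remark}[Comparison with the proof of Hu, Kim and Kriechbaum]
Both proofs couple the Euler product with a Gaussian field and then show that the Gaussian measures converge. Each half is done differently here.

The coupling in \cite{HKK} cuts every scale into blocks of a tuned variance, freezes the frequencies in each block, and applies a non-uniform Berry--Esseen theorem. Its errors are controlled by a Sobolev embedding and by maximal and Kahane--Khintchine inequalities for Hilbert-valued sums, and shifts $\ep>0$ are handled afterwards. We run one Brownian motion per scale. This couples all partial sums in the scale at once, so one partial summation handles $x$ and $\ep$ together, and none of those steps is needed. (The error terms are shown in \cite{HKK} to converge almost surely. We prove convergence in probability, which is all that Theorem~\ref{thm:main} requires.)

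The Gaussian half of \cite{HKK} takes the case $\ep=0$ from \cite{GW3,SW}, and then applies two uniqueness theorems of \cite{JS}, one of them in a modified form. We treat all $(N,\ep)$ directly, through one comparison lemma that we prove. Our only inputs from the theory of GMC are Kahane's formulas and the existence theorem for one reference field, both stated in Section~\ref{subsec:gaussian}.
\end{remark}

\begin{remark}[Sources of the ideas]
The Gaussian coupling strategy goes back to \cite{SW}. From \cite{HKK} we take the scales $I_n$, the use of partial summation to leave the critical line, the treatment of the zeros of $R$, and the final uniform integrability step. Expanding the Euler factors is standard. Our coupling is a planar case of Skorokhod's classical embedding (see \cite{Obl}); a high-dimensional embedding was applied to non-Gaussian chaos in \cite{BG}. The principle that bounded changes of the covariance near the diagonal do not affect a non-atomic chaos is due to Junnila and Saksman \cite{JS}. Second moments damped by the exponential of the total mass, combined with a change of measure, are used by Gorodetsky and Wong \cite{GW2,GW3}. Our hybrid field in Appendix~\ref{sec:app} is an approximate substitute for the exact decompositions of \cite{JSW}, which require Sobolev regularity of the covariance.
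\end{remark}

\subsection{Notation and conventions}
Throughout, $\cI\subset\R$ is an arbitrary compact interval and $\|\cdot\|_\infty$ is the supremum norm on $\cI$. Implied constants in $O(\cdot)$ and $\ll$ may depend on $f$ and $\cI$. We abbreviate
\[
a=(N,\ep),\qquad \ell_a\coloneqq\min(\log N,1/\ep),\qquad w_a\coloneqq\sqrt{V_{N,\ep}} .
\]
We consider only indices with $\ell_a\ge1$, and write $a\to\infty$ for $\ell_a\to\infty$, which is equivalent to $\min(N,1/\ep)\to\infty$. Finally, we set
\[
\phi_p\coloneqq\frac{f(p)}{\sqrt p},\qquad\psi_p\coloneqq\frac{f(p^2)}{p},\qquad\omega_p\coloneqq\sum_{j\ge3}\frac{|f(p^j)|}{p^{j/2}},\qquad d_n\coloneqq\|\phi\|_{\ell^4(I_n)}+\|\psi\|_{\ell^2(I_n)},
\]
so that \eqref{eq:twist} reads $\sum_nd_n+\sum_p\omega_p<\infty$.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof-main}

We state three propositions and deduce the theorem from them. Fix $f$ as in Theorem~\ref{thm:main}. Let $(Z_p)_p$ be iid standard complex Gaussians, with $\E|Z_p|^2=1$, and define
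\begin{equation}\label{eq:nu}
X_a(x)\coloneqq2\Re\sum_{p\le N}\phi_pZ_p\,p^{-\ep-ix},\qquad\nu_a(\d x)\coloneqq w_a\,e^{X_a(x)-\frac12\E X_a(x)^2}\,\d x .
\end{equation}
Let $R_a$ be the continuous function with $\mu_a=R_a\nu_a$. The first proposition, proved in Section~\ref{sec:coupling}, reduces the theorem to a statement about $\nu_a$.

\begin{proposition}[Gaussian approximation]\label{prop:coupling}
There are a coupling of $(\alpha_p)_p$ with $(Z_p)_p$ and a random continuous function $R:\R\to[0,\infty)$ such that, for every $\cI$:
\begin{enumerate}[(a)]
\item $\|R_a-R\|_\infty\to0$ in probability as $a\to\infty$;
\item $\sup_a\E\|R_a\|_\infty^\lambda<\infty$ for every $\lambda>0$;
\item the zero set of $R$ is independent of $(Z_p)_p$, and $\P(R(x)=0)=0$ for every $x$.
\end{enumerate}
\end{proposition}

The second, proved in Section~\ref{sec:cov}, describes the covariances $C_{ab}(x,y)\coloneqq\E[X_a(x)X_b(y)]$.

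\begin{proposition}[Covariances]\label{prop:cov}
The following hold for every $\cI$.
\begin{enumerate}
\item[\textup{(C1)}] $C_{ab}(x,y)=2\theta\log\min(\ell_a,\ell_b,|x-y|^{-1})+O(1)$, uniformly in $a,b$ and in $x,y\in\cI$.
\item[\textup{(C2)}] For every $\delta>0$, $C_{ab}$ converges uniformly on $\{(x,y)\in\cI^2:|x-y|\ge\delta\}$ as $a,b\to\infty$.
\end{enumerate}
The limit in \textup{(C2)} is $2\theta\log|x-y|^{-1}$ plus a continuous function of $x-y\in\R$.
\end{proposition}

The third, proved in Appendix~\ref{sec:app}, says that these two properties suffice for convergence. It uses nothing else about the fields.

\begin{proposition}[Universality of GMC]\label{prop:gmc}
Let $\theta\in(0,1]$. Let $(X_a)$ be jointly Gaussian, centred, continuous fields on $\R$ satisfying \textup{(C1)} and \textup{(C2)} for every $\cI$. Suppose that $w_a=1$ if $\theta<1$, and that $w_a\sim\sqrt{\log\ell_a}$ if $\theta=1$. Then, as $a\to\infty$, the measures $\nu_a=w_ae^{X_a-\frac12\E X_a^2}\,\d x$ converge vaguely in probability to a Radon measure $\nu$ that is almost surely non-atomic and of full support. If $\theta<1$, then $\sup_a\E\,\nu_a(\cI)^r<\infty$ for $1\le r<1/\theta$.
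\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\theta=1$, then $w_a^2=\frac12C_{aa}(0,0)=\log\ell_a+O(1)$ by (C1). So in both phases Proposition~\ref{prop:gmc} applies to \eqref{eq:nu}. By the last assertion of Proposition~\ref{prop:cov}, the limit $\nu$ is a GMC of inverse temperature $\theta$. Work under the coupling of Proposition~\ref{prop:coupling} and set $\mu_\infty\coloneqq R\nu$. For $h\in C_c(\R)$ supported in $\cI$,
\[
|\mu_a(h)-\mu_\infty(h)|\le\|R_a-R\|_\infty\,\nu_a(|h|)+|\nu_a(hR)-\nu(hR)| .
\]
The first term tends to $0$ in probability by (a). So does the second, since every sequence $a\to\infty$ has a subsequence along which $\nu_a\to\nu$ vaguely almost surely. Thus $\mu_a(h)\to\mu_\infty(h)$ in probability. In particular $\mu_\infty$ is a function of $\alpha$ alone, and this convergence does not depend on the coupling.

If $1\le r<1/\theta$, choose $r<r'<r''<1/\theta$. Since $|\mu_a(h)|\le\|h\|_\infty\|R_a\|_\infty\nu_a(\cI)$ and $\nu_a(\cI)$ is bounded in $L^{r''}$, H\"older's inequality and (b) show that $\mu_a(h)$ is bounded in $L^{r'}$. It therefore converges in $L^r$.

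By (a), (b) and Fatou's lemma, $\|R\|_\infty$ has all positive moments. The measure $\nu$ is a function of $(Z_p)_p$, so (c) and Tonelli's theorem give
\[
\E\,\nu(\{R=0\})=\E\int\P(R(x)=0)\,\nu(\d x)=0 .
\]
Hence $\mu_\infty$ and $\nu$ are almost surely mutually absolutely continuous. In particular, $\mu_\infty$ is non-atomic and has full support.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Exponential moments and partial summation}
For a complex random variable $U$, define the norm $\|U\|_*\coloneqq\sup_{q\in\N}\|U\|_{L^q}/q$. Expanding the exponential and using $(q/e)^q\le q!\le q^q$, we get, for $\sigma,\lambda>0$,
\begin{equation}\label{eq:orlicz}
\E e^{|U|/\sigma}\le C\ \Longrightarrow\ \|U\|_*\le C\sigma,\qquad\qquad\lambda\|U\|_*\le\frac1{2e}\ \Longrightarrow\ \E e^{\lambda|U|}\le2 .
\end{equation}

\begin{lemma}\label{lem:abel}
Let $(c_p)_{p\in I_n}$ be random variables such that $\|\sum_{p\in J}c_p\|_*\le\sigma$ for every set $J\subset I_n$ of consecutive primes. Then, for every such $J$ and every compact $Q\subset\{\Re s\ge0\}$,
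\[
\bigg\|\sup_{s\in Q}\Big|\sum_{p\in J}c_p\,p^{-s}\Big|\bigg\|_*\le\Big(1+\max_{s\in Q}|s|\Big)\sigma .
\]
\end{lemma}

\begin{proof}
Let $A(u)$ be the sum of $c_p$ over $p\in J$ with $\log p\le u$. Then
\[
\Big|\sum_{p\in J}c_p\,p^{-s}\Big|=\Big|A(n+1)e^{-(n+1)s}+s\int_n^{n+1}A(u)e^{-us}\,\d u\Big|\le|A(n+1)|+|s|\int_n^{n+1}|A(u)|\,\d u .
\]
Take the supremum over $s$ and apply Minkowski's inequality.
\end{proof}

\subsection{Gaussian inputs}\label{subsec:gaussian}
Let $m$ be a finite measure on a compact metric space $\cT$. For a centred continuous Gaussian field $X$ on $\cT$ with covariance $C_X$, write $M_X\coloneqq e^{X-\frac12\E X^2}m$, and let $|M_X|$ be its total mass.

Kahane's interpolation formula (\cite{Kah}; see also \cite[Lemma~2.2]{KW}), for the function $e^{-u}$, is the following. If $X,X'$ are independent and $X^t\coloneqq\sqrt t\,X+\sqrt{1-t}\,X'$, then
\begin{equation}\label{eq:interpolation}
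\E e^{-|M_X|}-\E e^{-|M_{X'}|}=\frac12\int_0^1\E\Big[e^{-|M_{X^t}|}\,M_{X^t}^{\otimes2}(C_X-C_{X'})\Big]\,\d t .
\end{equation}
Kahane's convexity inequality (\cite{Kah}, \cite[Theorem~2.1]{RV}) states that $\E\Phi(|M_X|)\le\E\Phi(|M_Y|)$ if $C_X\le C_Y$ pointwise and $\Phi$ is convex with at most polynomial growth. Adding an independent Gaussian constant to $Y$ gives
\begin{equation}\label{eq:kahane}
C_X\le C_Y+K\quad\Longrightarrow\quad\E\Phi(|M_X|)\le\E\Phi(\xi|M_Y|),\qquad\xi\coloneqq e^{\sqrt KG-K/2},
\end{equation}
where $G$ is a standard normal variable independent of everything else.

Next we fix a reference field. Let $k\ge0$ be a smooth, even, positive definite function supported in $[-1,1]$ with $k(0)=1$. Let $(Y_\ell)_{\ell\ge1}$ be the centred, continuous, jointly Gaussian fields on $\R$ with
\begin{equation}\label{eq:star}
\E[Y_\ell(x)Y_{\ell'}(y)]=2\theta\int_1^{\min(\ell,\ell')}k(u(x-y))\,\frac{\d u}{u} .
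\end{equation}
For $x,y\in\cI$, this equals $2\theta\log\min(\ell,\ell',|x-y|^{-1})+O(1)$.

\begin{theorem}[Kahane; Duplantier--Rhodes--Sheffield--Vargas]\label{thm:reference}
As $\ell\to\infty$, the measures $e^{Y_\ell(x)-\theta\log\ell}\,\d x$, multiplied by $\sqrt{\log\ell}$ if $\theta=1$, converge vaguely in probability to a Radon measure $\eta$ that is almost surely non-atomic and of full support. If $\theta<1$, their masses on $\cI$ are bounded in $L^r$ for $1\le r<1/\theta$.
\end{theorem}

For $\theta<1$ this is from \cite{Kah}; see \cite[Section~2.1]{RV}, with $\gamma^2=2\theta$ and $d=1$. For $\theta=1$ it is \cite[Theorems~4 and~5]{DRSVb}, the first of which is proved in \cite{DRSVa}.

\section{Gaussian approximation: proof of Proposition~\ref{prop:coupling}}\label{sec:coupling}

\subsection{The coupling on one scale}

\begin{lemma}\label{lem:embedding}
Let $z_1,\dots,z_m\in\C\setminus\{0\}$ and $\sigma\coloneqq(\sum_j|z_j|^4)^{1/4}$. One can couple iid Steinhaus variables $\alpha_1,\dots,\alpha_m$ with iid standard complex Gaussians $Z_1,\dots,Z_m$ so that, with an absolute constant $C$,
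\[
\Big\|\sum_{i\le j}z_i(\alpha_i-Z_i)\Big\|_*\le C\sigma\qquad\text{for all }j\le m .
\]
\end{lemma}

\begin{proof}
Let $B$ be a complex Brownian motion started at $0$, with $\E|B_t|^2=t$. Put $T_0=t_0=0$ and
\begin{alignat*}{2}
T_j&\coloneqq\inf\{t\ge T_{j-1}:|B_t-B_{T_{j-1}}|=|z_j|\},&\qquad\alpha_j&\coloneqq(B_{T_j}-B_{T_{j-1}})/z_j,\\
t_j&\coloneqq t_{j-1}+|z_j|^2,&Z_j&\coloneqq(B_{t_j}-B_{t_{j-1}})/z_j .
\end{alignat*}
The $Z_j$ are iid standard complex Gaussians. By the strong Markov property, rotation invariance and scaling, the $\alpha_j$ are iid Steinhaus, and the variables $\tau_j\coloneqq(T_j-T_{j-1})/|z_j|^2$ are iid copies of the exit time $\tau$ of $B$ from the unit disc. The sum in the statement telescopes to $B_{T_j}-B_{t_j}$.

We first compare the two clocks. The time $\tau$ has an exponential tail, and $\E\tau=1$ because $|B_t|^2-t$ is a martingale. So there are absolute constants $c_0,C_0>0$ with $\E e^{u(\tau-1)}\le e^{C_0u^2}$ for $|u|\le c_0$. Since $T_j-t_j=\sum_{i\le j}|z_i|^2(\tau_i-1)$ and $|z_i|\le\sigma$, independence gives
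\begin{equation}\label{eq:clock}
\E\exp\big(c_0|T_j-t_j|/\sigma^2\big)\le2\exp\Big(C_0c_0^2\sum_{i\le j}|z_i|^4/\sigma^4\Big)\le2e^{C_0c_0^2}.
\end{equation}

The real and imaginary parts of $B_{T_j}-B_{t_j}=\int_0^\infty(\mathbf 1_{t\le T_j}-\mathbf 1_{t\le t_j})\,\d B_t$ are terminal values of continuous martingales, each with total quadratic variation $\frac12|T_j-t_j|$. Let $U$ be either one. For real $\lambda$, the exponential supermartingale gives $\E e^{2\lambda U-\lambda^2|T_j-t_j|}\le1$, so Cauchy--Schwarz yields
\[
\E e^{\lambda U}\le\big(\E e^{\lambda^2|T_j-t_j|}\big)^{1/2}.
\]
Take $\lambda=\pm\sqrt{c_0}/\sigma$, and apply \eqref{eq:clock} and \eqref{eq:orlicz}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:coupling}}
By \eqref{eq:twist}, we can fix $n_0\in\N$ such that $|\phi_p|+|\psi_p|+\omega_p\le\frac12$ for all $p>P_0\coloneqq e^{n_0}$. On each scale $I_n$ with $n\ge n_0$, apply Lemma~\ref{lem:embedding} to the nonzero $\phi_p$, listed by increasing $p$, and do so independently for different scales. For the remaining primes, including all $p\le P_0$, take $\alpha_p$ and $Z_p$ independent of each other and of everything else. This defines the coupling.

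Let $F_p(z)\coloneqq1+\sum_{j\ge1}f(p^j)p^{-j/2}z^j$, which converges absolutely for $|z|\le1$. Then
\[
R_{N,\ep}(x)=\prod_{p\le N}W_p(\ep+ix),\qquad W_p(s)\coloneqq\frac{|F_p(\alpha_pp^{-s})|^2}{\E|F_p(\alpha_pp^{-s})|^2}\,\exp\Big(|\phi_p|^2p^{-2\Re s}-2\Re(\phi_pZ_pp^{-s})\Big).
\]
Each $W_p$ is continuous on $\{\Re s\ge0\}$. Put $\beta_p\coloneqq\psi_p-\frac12\phi_p^2$ and $\kappa_p\coloneqq|\phi_p|^3+|\phi_p\psi_p|+|\psi_p|^2+\omega_p$. For $p>P_0$, $|z|\le1$ and $\Re s\ge0$, Taylor's theorem gives
\begin{align*}
\log F_p(z)&=\phi_pz+\beta_pz^2+O(\kappa_p),\\
\log\E|F_p(\alpha_pp^{-s})|^2=\log\Big(1+\sum_{j\ge1}\frac{|f(p^j)|^2}{p^{j(1+2\Re s)}}\Big)&=|\phi_p|^2p^{-2\Re s}+O(\kappa_p),
\end{align*}
with absolute implied constants. Therefore
\begin{equation}\label{eq:logW}
\log W_p(s)=2\Re\big(\phi_p(\alpha_p-Z_p)\,p^{-s}\big)+2\Re\big(\beta_p\alpha_p^2\,p^{-2s}\big)+O(\kappa_p).
\end{equation}

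We sum the three terms over $p$. By \eqref{eq:PNT}, $\sum_{p\in I_n}|\phi_p|^2\le e^{-n}\sum_{p\le e^{n+1}}|f(p)|^2\ll1$. So Cauchy--Schwarz gives $\sum_{p\in I_n}(|\phi_p|^3+|\phi_p\psi_p|+|\psi_p|^2)\ll d_n^2+d_n$, and hence $\sum_p\kappa_p<\infty$. If $n\ge n_0$ and $J\subset I_n$ is a set of consecutive primes, then
\[
\Big\|\sum_{p\in J}\phi_p(\alpha_p-Z_p)\Big\|_*\ll d_n,\qquad\quad\Big\|\sum_{p\in J}\beta_p\alpha_p^2\Big\|_*\ll\|\beta\|_{\ell^2(I_n)}\le d_n+d_n^2\ll d_n .
\]
The first bound is Lemma~\ref{lem:embedding}, applied to two partial sums. The second is Hoeffding's inequality for the independent, centred, bounded variables $\alpha_p^2$. Let $Q\coloneqq[0,1]+i\cI$, and write $\|\cdot\|_Q$ for the supremum norm on $Q$. Applying Lemma~\ref{lem:abel} on each scale, with $Q$ and with $2Q$, we obtain
\begin{equation}\label{eq:tail}
\sup_{N>P}\bigg\|\,\Big\|\sum_{P<p\le N}\log W_p\Big\|_Q\bigg\|_*\ll\sum_{n\ge\log P-1}d_n+\sum_{p>P}\kappa_p\ \xrightarrow[P\to\infty]{}\ 0 .
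\end{equation}

\emph{Proof of (a).} By \eqref{eq:tail}, the series $\sum_{p>P_0}\log W_p$ converges in probability in $C(Q)$, for every $\cI$. Its sum $L$ is thus continuous on $[0,1]+i\R$. Set $W\coloneqq e^L\prod_{p\le P_0}W_p$ and $R(x)\coloneqq W(ix)$. Then
\[
\|R_{N,\ep}-R\|_\infty\le\Big\|\prod_{p\le N}W_p-W\Big\|_Q+\sup_{x\in\cI}|W(\ep+ix)-W(ix)| .
\]
The first term tends to $0$ in probability as $N\to\infty$, and the second tends to $0$ as $\ep\to0$.

\emph{Proof of (b).} Given $\lambda$, use \eqref{eq:tail} and \eqref{eq:orlicz} to choose $P$ with $\E\|\prod_{P<p\le N}W_p\|_Q^{2\lambda}\le2$ for all $N$. Each of the finitely many factors with $p\le P$ is at most a constant times $e^{2|\phi_p||Z_p|}$, so their products have all moments. Now apply Cauchy--Schwarz.

\emph{Proof of (c).} We have $R(x)=0$ exactly when $F_p(\alpha_pp^{-ix})=0$ for some $p\le P_0$. So the zero set depends only on $(\alpha_p)_{p\le P_0}$, which is independent of the whole sequence $(Z_p)_p$. The function $F_p$ is continuous on the closed unit disc and holomorphic inside, with $F_p(0)=1$. Its zeros on the circle therefore form a null set \cite[Theorem~17.18]{Rud}. As $\alpha_pp^{-ix}$ is uniform on the circle, $\P(R(x)=0)=0$. \qed

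\section{Covariances: proof of Proposition~\ref{prop:cov}}\label{sec:cov}

For $a=(N,\ep)$ and $b=(N',\ep')$, put $P\coloneqq\min(N,N')$ and $s\coloneqq\ep+\ep'+i(x-y)$. Then
\[
C_{ab}(x,y)=2\Re\sum_{p\le P}|\phi_p|^2p^{-s}.
\]
Write $\sum_{p\le v}|f(p)|^2=\theta\li(v)+\cE(v)$, where $\li(v)\coloneqq\int_2^v\d t/\log t=v/\log v+O(v/\log^2v)$. By \eqref{eq:PNT}, we have $\cE(v)=o(v)$ and $\int_2^\infty|\cE(v)|v^{-2}\,\d v<\infty$. Partial summation gives
\begin{equation}\label{eq:primesum}
\sum_{p\le P}|\phi_p|^2p^{-s}=\theta\int_{\log2}^{\log P}e^{-su}\,\frac{\d u}u+\bigg[\frac{\cE(P)}{P^{1+s}}+(1+s)\int_2^P\frac{\cE(v)}{v^{2+s}}\,\d v\bigg].
\end{equation}
On compact subsets of $\{\Re s\ge0\}$, the bracket is uniformly bounded and converges uniformly to a continuous function as $P\to\infty$. For the main term, integration by parts gives
\begin{equation}\label{eq:osc}
\bigg|\int_U^{U'}e^{-su}\,\frac{\d u}u\bigg|\le\frac2{U|s|}\qquad(0<U\le U',\ \Re s\ge0,\ s\neq0).
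\end{equation}
So \eqref{eq:primesum} converges to a continuous function, uniformly on compact subsets of $\{\Re s\ge0\}\setminus\{0\}$. This proves (C2). At $s=it$, the real part of the main term tends to $\theta\int_{|t|\log2}^\infty u^{-1}\cos u\,\d u$, which is $\theta\log|t|^{-1}$ plus a continuous function of $t\in\R$. This identifies the limit.

For (C1), split the main term at $U\coloneqq\min(\log P,1/|s|)$. The integral beyond $U$ is $O(1)$ by \eqref{eq:osc}. The integral up to $U$ is $\log U+O(1)$, because $|e^{-su}-1|\le|s|u$ and $s$ is bounded. Finally, $|s|$ is comparable to $\max(\ep,\ep',|x-y|)$, so $U$ is comparable to $\min(\ell_a,\ell_b,|x-y|^{-1})$. \qed

\appendix

\section{Universality of GMC: proof of Proposition~\ref{prop:gmc}}\label{sec:app}

We compare $X_a$ with a hybrid field that agrees with it on coarse scales and with the reference field on fine scales. The two covariances are close except near the diagonal. The next lemma bounds the contribution of that region in terms of the reference chaos alone.

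In the setting of Section~\ref{subsec:gaussian}, fix $K\ge1$, let $\xi$ be as in \eqref{eq:kahane}, and put
\[
\Psi(u)\coloneqq e^K\,\E\exp(-e^{-2K}\xi u),\qquad u\ge0 .
\]
The function $\Psi$ is continuous. Since $u^2e^{-tu}\le t^{-2}$ and $\E\xi^{-2}<\infty$, the product $u^2\Psi(u)$ is bounded.

\begin{lemma}\label{lem:comparison}
Let $X,X',Y$ be centred continuous Gaussian fields on $\cT$ with $|C_X-C_Y|\le K$ and $|C_{X'}-C_Y|\le K$. Let $\chi\ge0$ be continuous on $\cT^2$. Then
\begin{equation}\label{eq:comp1}
\E\big[e^{-|M_X|}\,M_X^{\otimes2}(\chi)\big]\le\E\big[\Psi(|M_Y|)\,M_Y^{\otimes2}(\chi)\big].
\end{equation}
If moreover $|C_X-C_{X'}|\le\chi$, then
\begin{equation}\label{eq:comp2}
\big|\E e^{-|M_X|}-\E e^{-|M_{X'}|}\big|\le\tfrac12\,\E\big[\Psi(|M_Y|)\,M_Y^{\otimes2}(\chi)\big].
\end{equation}
\end{lemma}

\begin{proof}
By the Cameron--Martin formula, weighting the law of $X$ by $e^{X(x)+X(y)}$ shifts $X$ by $C_X(x,\cdot)+C_X(y,\cdot)$. So, for $t\ge0$,
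\begin{multline}\label{eq:CM}
\E\big[e^{-t|M_X|}\,M_X^{\otimes2}(\chi)\big]\\
=\iint\chi(x,y)\,e^{C_X(x,y)}\;\E\exp\Big(-t\int e^{C_X(x,z)+C_X(y,z)}M_X(\d z)\Big)\,m(\d x)\,m(\d y).
\end{multline}
Take $t=1$. Use $C_X\le C_Y+K$ in the factor $e^{C_X(x,y)}$, and $C_X\ge C_Y-K$ in the inner integral. Then apply \eqref{eq:kahane} with $\Phi(u)=e^{-u}$ and the base measure $e^{C_Y(x,z)+C_Y(y,z)-2K}m(\d z)$. This bounds the right side of \eqref{eq:CM} by
\[
e^K\iint\chi(x,y)\,e^{C_Y(x,y)}\;\E\exp\Big(-e^{-2K}\xi\int e^{C_Y(x,z)+C_Y(y,z)}M_Y(\d z)\Big)\,m(\d x)\,m(\d y).
\]
Conditioning on $\xi$ and using \eqref{eq:CM} for $Y$ with $t=e^{-2K}\xi$, we see that this equals the right side of \eqref{eq:comp1}.

For \eqref{eq:comp2}, we may take $X$ and $X'$ independent. The field $X^t$ in \eqref{eq:interpolation} has covariance $tC_X+(1-t)C_{X'}$, which is within $K$ of $C_Y$. Apply \eqref{eq:comp1} to $X^t$ and integrate over $t$.
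\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gmc}]
Take the reference fields \eqref{eq:star} independent of $(X_a)$. Let $C^Y_{ab}$ be the covariance of $Y_{\ell_a}$ with $Y_{\ell_b}$, and let $\eta_a\coloneqq w_ae^{Y_{\ell_a}-\theta\log\ell_a}\,\d x$. By Theorem~\ref{thm:reference}, $\eta_a\to\eta$ vaguely in probability. Fix a nonzero $h\ge0$ in $C_c(\R)$, supported in $\cI$. By (C1), there is $K\ge1$ such that
\begin{equation}\label{eq:K}
|C_{ab}-C^Y_{ab}|\le K\quad\text{on }\cI^2,\text{ for all }a,b .
\end{equation}
For $\delta\in(0,1)$ and a finite measure $\rho$ on $\cI$, set
\[
\chi_\delta(x,y)\coloneqq\delta+\big(2-|x-y|/\delta\big)_+,\qquad J_\delta(\rho)\coloneqq\Psi(\rho(\cI))\,\rho^{\otimes2}(\chi_\delta).
\]
The functionals $J_\delta$ are weakly continuous and are bounded uniformly in $\delta$ and $\rho$. If $\rho$ is non-atomic, then $J_\delta(\rho)\to0$ as $\delta\to0$, since $\chi_\delta\le3$ and $\chi_\delta\to0$ off the diagonal. By bounded convergence,
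\begin{equation}\label{eq:J}
\E J_\delta(h\eta)\to0\quad\text{and}\quad\E J_\delta(2h\eta)\to0\qquad\text{as }\delta\to0 .
\end{equation}

\emph{Step 1: convergence.} We claim that $\Lambda(a,b)\coloneqq\E e^{-\nu_a(h)-\nu_b(h)}$ has a limit as $a,b\to\infty$. Fix $\delta$. By (C2), there is an index $c$ with $\ell_c\ge1/\delta$ such that $|C_{ab}-C_{cc}|(x,y)\le\delta$ whenever $\ell_a,\ell_b\ge\ell_c$ and $x,y\in\cI$ satisfy $|x-y|\ge\delta$. For $\ell_a\ge\ell_c$, define the hybrid field
\[
H_a\coloneqq X_c+Y_{\ell_a}-Y_{\ell_c}.
\]
Its normalised measure $w_ae^{H_a-\frac12\E H_a^2}\,\d x$ equals $\eta_a$ times a random continuous function that does not depend on $a$. So these measures converge in probability, and the corresponding quantity $\Lambda^H(a,b)$ has a limit.

The hybrid fields have covariances $C^H_{ab}=C_{cc}+C^Y_{ab}-C^Y_{cc}$. By \eqref{eq:K}, these are within $K$ of $C^Y_{ab}$, and hence within $2K$ of $C_{ab}$. If $|x-y|\ge\delta$, then $k(u(x-y))=0$ for all $u\ge\ell_c$, so $C^H_{ab}(x,y)=C_{cc}(x,y)$. Altogether,
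\[
|C^H_{ab}-C^Y_{ab}|\le K\quad\text{and}\quad|C_{ab}-C^H_{ab}|\le2K\chi_\delta\qquad\text{on }\cI^2,\text{ for all }\ell_a,\ell_b\ge\ell_c .
\]
Let $\cT$ be the disjoint union of two copies of $\cI$, and let $m$ be $w_ah\,\d x$ on the first copy and $w_bh\,\d x$ on the second. The pairs $(X_a,X_b)$, $(H_a,H_b)$ and $(Y_{\ell_a},Y_{\ell_b})$ are three Gaussian fields on $\cT$. Applying \eqref{eq:comp2} to them gives
\[
|\Lambda(a,b)-\Lambda^H(a,b)|\le K\,\E J_\delta(h\eta_a+h\eta_b)\ \xrightarrow[a,b\to\infty]{}\ K\,\E J_\delta(2h\eta).
\]
Hence $\limsup\Lambda-\liminf\Lambda\le2K\,\E J_\delta(2h\eta)$ for every $\delta$, and the claim follows from \eqref{eq:J}. Consequently
\[
\E\big(e^{-\nu_a(h)}-e^{-\nu_b(h)}\big)^2=\Lambda(a,a)-2\Lambda(a,b)+\Lambda(b,b)\to0 ,
\]
so $\nu_a(h)$ converges in probability to a limit $\nu(h)\in[0,\infty]$.

\emph{Step 2: finiteness, positivity and moments.} By \eqref{eq:K}, we may apply \eqref{eq:kahane} in both directions with $\Phi(u)=e^{-\lambda u}$. Letting $a\to\infty$ gives, for all $\lambda>0$,
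\[
\E e^{-\lambda\eta(h)}\le\E e^{-\lambda\xi\nu(h)},\qquad\quad\E e^{-\lambda\nu(h)}\le\E e^{-\lambda\xi\eta(h)} .
\]
Send $\lambda\to0$ in the first inequality and $\lambda\to\infty$ in the second. Since $0<\eta(h)<\infty$ almost surely, we find that $0<\nu(h)<\infty$ almost surely. As $h$ was arbitrary, a diagonal argument over a countable dense family of test functions and the Riesz representation theorem show that $\nu_a$ converges vaguely in probability to a Radon measure $\nu$ of full support. If $\theta<1$ and $1\le r<1/\theta$, then \eqref{eq:kahane} with $\Phi(u)=u^r$ gives $\E\,\nu_a(\cI)^r\le\E\xi^r\cdot\E\,\eta_a(\cI)^r$, which is bounded by Theorem~\ref{thm:reference}.

\emph{Step 3: absence of atoms.} Applying \eqref{eq:comp1} on $\cI$ with $m=w_ah\,\d x$, we get
\[
\E\big[e^{-\nu_a(h)}(h\nu_a)^{\otimes2}(\chi_\delta)\big]\le\E J_\delta(h\eta_a).
\]
Both sides are expectations of bounded continuous functionals of the measures, so we may let $a\to\infty$. Since $\chi_\delta\ge1$ on the diagonal, this yields
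\[
\E\Big[e^{-\nu(h)}\sum_xh(x)^2\,\nu(\{x\})^2\Big]\le\E J_\delta(h\eta).
\]
By \eqref{eq:J}, the left side is zero. As $h$ was arbitrary, $\nu$ is almost surely non-atomic.
\end{proof}

\end{document}
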